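\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Gersho's equipartition principle]{Gersho's equipartition principle\\ at the microscopic scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider optimal $n$-point quantizers of a probability density on $\mr^d$. Gersho's equipartition principle predicts that all cells contribute equally to the distortion and that their sizes are given by the limiting point density. We prove, in every dimension and for every norm, that both predictions hold on average in every cubic window of the bulk whose number of cells tends to infinity, however slowly. We give an error term, and we show that the quadratic quantization error is asymptotically isotropic in each such window. For single cells, the two predictions cannot both hold for any positive $C^2$ density on the plane, in particular for the Gaussian one.
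\end{abstract}

\maketitle

\section{Introduction}

A vector quantizer replaces a random vector of $\mr^d$ by the nearest point of a finite set (see \cite{GL}). Fix a norm $\|\cdot\|$, an exponent $r\geq 1$ and a probability measure $P=h\,dx$. The {\it distortion} of a finite set $\alpha\subset\mr^d$ is
$$D(\alpha)=\int\rho_\alpha^r\,h\,dx,\qquad\text{where}\quad \rho_\alpha(x)=\min_{a\in\alpha}\|x-a\|.$$
We make two assumptions throughout:
\begin{itemize}
\item {\it Moment:} $\int\|x\|^{r+\delta}h\,dx<\infty$ for some $\delta>0$;
\item {\it Bulk:} $h$ is continuous and positive on a non-empty open set $U$.
\end{itemize}
Let $V_n$ be the least distortion of a set with at most $n$ points. It is attained by a set with exactly $n$ points, called an {\it optimal quantizer}. We choose one, $\alpha_n$, for each $n$. We also choose a Borel map $x\mapsto a(x)$ giving a nearest point of $\alpha_n$. The {\it cell} of $a\in\alpha_n$ and its distortion are
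$$W_a=\{x: a(x)=a\},\qquad D_a=\int_{W_a}\|x-a\|^r h\,dx.$$

The macroscopic behavior of $\alpha_n$ is classical. Set
$$q=\frac rd,\qquad Z=\int h^{1/(1+q)}dx,\qquad g=\frac{h^{1/(1+q)}}{Z}.$$
By the theorems of Zador, Bucklew and Wise \cite[Theorems 6.2 and 7.5]{GL}, $Z$ is finite and there is a constant $Q>0$, depending only on $d$, $r$ and the norm, such that
\begin{equation}\label{zador}
n^qV_n\to QZ^{1+q},\qquad \frac1n\sum_{a\in\alpha_n}\delta_a\to g\,dx\quad\text{weakly}.
\end{equation}

In 1979, Gersho \cite{Ge} predicted that each cell carries the same share of the distortion, and that the cell of $a$ has volume close to $1/(ng(a))$. For $a\in\alpha_n\cap U$, put
$$y_a=\frac{n\,g(a)}{h(a)}\,P(W_a),\qquad z_a=\frac{nD_a}{V_n}.$$
The two predictions, formulated as conjectures in the introduction of \cite{GLP}, are then
\begin{equation}\tag{G}
y_a\to1\qquad\text{and}\qquad z_a\to 1\qquad\text{as } n\to\infty.
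\end{equation}
To exclude boundary effects, we ask for uniformity in $a$ only on compact subsets of $U$. We call (G) the {\it equipartition principle}.

In dimension one, (G) is known for large classes of densities \cite{FP,DFP}. In the Euclidean plane, all but $o(n)$ cells are close to regular hexagons \cite{FT,Gr1}, which gives no information near a prescribed point. In general dimension, two kinds of results are available. First, the distortion is distributed like the points on {\it fixed} sets, which contain of the order of $n$ cells \cite{DGLP,Kl}. Second, individual cells have the predicted order of magnitude. Gruber \cite{Gr2} proved separation and covering bounds. Graf, Luschgy and Pag\`es \cite{GLP} proved, for a class of densities including the Gaussian ones, that $y_a$ and $z_a$ stay between two positive constants on compact sets, and that $V_n-V_{n+1}$ has order $V_n/n$.

\bigskip
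{\sl We show that the equipartition principle holds on average over any growing number of neighboring cells, and that it can fail for single cells.}
\bigskip

A {\it cube} of side $\ell$ is a translate $C$ of $[0,\ell)^d$, and $N(C)$ is the number of points of $\alpha_n$ in $C$. Given a compact set $K\subset U$, we write
$$\omega(\ell)=\sup\{|h(x)-h(x')| : x,x'\in K,\ |x-x'|_\infty\leq\ell\}.$$

\begin{teo}\label{main}
Let $K\subset U$ be compact with non-empty interior. There are constants $R_0,\ell_0>0$ and numbers $\nu_n$ with $\nu_n/n\to1$ such that the following holds for all large $n$. Let $C\subset K$ be any cube of side $\ell=Rn^{-1/d}$, where $R\geq R_0$ and $\ell\leq\ell_0$. Let $x_C$ be its center, and set
$$\eta=\big(R^{-1}+\omega(\ell)\big)^{1/2}.$$
Then, with implied constants independent of $n$ and $C$:
\begin{itemize}
\item[(i)] the number of points is
$$N(C)=(1+O(\eta))\,\nu_n\int_C g\,dx;$$
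\item[(ii)] the mean mass and the mean distortion of the cells are
\begin{align*}
\frac1{N(C)}\sum_{a\in\alpha_n\cap C}P(W_a)&=(1+O(\eta))\,\frac{h(x_C)}{\nu_n\,g(x_C)},\\
\frac1{N(C)}\sum_{a\in\alpha_n\cap C}D_a&=(1+O(\eta))\,Q\Big(\frac Z{\nu_n}\Big)^{1+q};
\end{align*}
\item[(iii)] if the norm is Euclidean and $r=2$, the ratio of any two eigenvalues of
$$M(C)=\int_C(x-a(x))(x-a(x))^T\,h\,dx$$
is $1+O(\eta)$.
\end{itemize}
\end{teo}

\noindent{\bf Example:} Let $h$ be a non-degenerate Gaussian density, so that $\omega(\ell)=O(\ell)$. A cube in $K$ containing $N\leq\sqrt n$ points has $\eta=O(N^{-1/(2d)})$. So two such cubes of the same size have the same mean distortion per cell up to this relative error. The bound depends neither on $n$ nor on the positions of the cubes.

\medskip
Part (iii) extends to all optimal quantizers, in local form, the theorem of Zamir and Feder \cite{ZF} that the error of an optimal {\it lattice} quantizer is white. We also obtain the following two limits.

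\begin{cor}\label{coro}
\
\begin{itemize}
\item[(i)] If $C_n\subset K$ are cubes with $N(C_n)\to\infty$, the averages of $y_a$ and of $z_a$ over $\alpha_n\cap C_n$ tend to $1$.
\item[(ii)] If $k\to\infty$ and $k/n\to0$, then
$$\frac{V_n-V_{n+k}}k\sim\frac rd\,\frac{V_n}n.$$
\end{itemize}
\end{cor}

The averaging in (i) cannot be removed. For $k\geq3$, let
$$\kappa_k=\frac{2+\cos(2\pi/k)}{3k\sin(2\pi/k)}$$
be the second moment of the regular $k$-gon of area one.

\begin{teo}\label{fail}
Let $d=r=2$, with the Euclidean norm. Assume that $h$ is $C^2$ near a point $x_0\in U$ where $\Delta\log h(x_0)<0$. Then every neighborhood of $x_0$ contains, for all large $n$, a point $a\in\alpha_n$ whose cell has at most five sides and satisfies
$$\frac{z_a}{y_a^2}\geq\frac{\kappa_5}{\kappa_6}-o(1),\qquad\text{where}\quad\frac{\kappa_5}{\kappa_6}=1.009\ldots$$
In particular, {\rm (G)} fails.
\end{teo}

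Every positive $C^2$ density on the plane has such a point $x_0$. Otherwise $h$ would be subharmonic, and the mean value inequality would give $\int h=\infty$.

\medskip
The proof of Theorem \ref{main} compares two distant cubes directly. If their normalized point densities differ, moving points from one to the other gains an amount proportional to their volume, and costs an amount proportional to their surface. Gambaudo, Guiraud and Petite \cite{GGP} used such a transfer to compare the numbers of atoms in two intervals of a minimal Frenkel--Kontorova chain. Cut-and-paste arguments also give local laws for energies of Coulomb type \cite{ACO,RS,AS}, where a background charge fixes the density, and for short range gases with a prescribed chemical potential \cite{Le}. Here only the total number of points is prescribed.

Section \ref{prelim} contains the separation and covering bounds, and an error term of surface order in Zador's theorem for a cube. The transfer is carried out in Section \ref{transfer}. Theorem \ref{main} and its corollary are proved in Section \ref{proofmain}. Theorem \ref{fail} is proved in Section \ref{prooffail}: without cells having at most five sides, the Delaunay triangulation would have non-positive curvature, while it approximates a metric of positive curvature. Section \ref{final} gives a discrepancy bound and states what remains open.

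\medskip
\noindent{\it Notation:} The letters $c,c'$ denote positive constants which may change from line to line. They never depend on $n$ or on the cubes considered. We write $A\asymp B$ when $A/B$ lies between two such constants, and we set $\eps=n^{-1/d}$.

\section{Preliminary estimates}\label{prelim}

\subsection{Separation and covering}
We use two elementary estimates, valid for any finite set $\alpha$.
\begin{itemize}
\item[(A)] Assume that $\rho_\alpha(x)\geq t$ and that $h\geq h_0$ on the ball $B(x,t/4)$. Then adding $x$ to $\alpha$ lowers the distortion by at least $ch_0t^{d+r}$. Indeed, on this ball $\rho_\alpha$ drops from at least $3t/4$ to at most $t/4$.
\item[(B)] If $a\neq b$ belong to $\alpha$, deleting $a$ raises the distortion by at most
$$\int_{W_a}\big((\|x-a\|+\|a-b\|)^r-\|x-a\|^r\big)h\,dx.$$
\end{itemize}

The next lemma is of the same type as the bounds in \cite{Gr2,GLP}. We prove it under our assumptions.

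\begin{lem}\label{delone}
For each compact set $K\subset U$ there are $\lambda,\Lambda>0$ such that, for large $n$, we have $\rho_{\alpha_n}\leq\Lambda\eps$ on $K$, and every $a\in\alpha_n\cap K$ satisfies
$$W_a\subset \overline B(a,\Lambda\eps),\qquad \|a-b\|\geq\lambda\eps\quad\text{for all } b\in\alpha_n\setminus\{a\}.$$
\end{lem}

\begin{proof}
We first find a point which is cheap to delete. By \eqref{zador}, some fixed ball contains at least $n/2$ points of $\alpha_n$. If $A$ is a large constant, a volume count shows that at most $n/8$ of them have no other point within distance $A\eps$. At most $n/8$ points have $P(W_a)>8/n$, and at most $n/8$ have $D_a>8V_n/n$. Choose a point $a_0$ of the ball outside these three classes. By (B), deleting it costs at most
$$2^r\big(D_{a_0}+(A\eps)^rP(W_{a_0})\big)\leq c\,\eps^{d+r}.$$

Let $K'\subset U$ be a compact neighborhood of $K$, and choose $t_0>0$ such that $h$ is bounded below by a positive constant within distance $t_0$ of $K'$. Moving $a_0$ to a point $x\in K'$ cannot lower the distortion. So (A), applied to $\alpha_n\setminus\{a_0\}$, gives $\min(\rho_{\alpha_n}(x),t_0)\leq\Lambda\eps$ for some constant $\Lambda$. Hence $\rho_{\alpha_n}\leq\Lambda\eps$ on $K'$ for large $n$.

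If $a$ is a nearest point to $x$, it is a nearest point to every point of the segment $[a,x]$. If $a\in K$ and $\|x-a\|>\Lambda\eps$, this segment contains a point of $K'$ where $\rho_{\alpha_n}>\Lambda\eps$, which is impossible. This bounds the cells.

Finally, a volume count gives $x\in K'$ with $\rho_{\alpha_n}(x)\geq c\eps$. Moving a point of $\alpha_n$ to $x$ cannot lower the distortion. By (A), deleting any point therefore costs at least $c'\eps^{d+r}$. If $a\in K$ and $\|a-b\|=t\eps$ with $t\leq1$, then (B) and the bound on $W_a$ show that deleting $a$ costs at most $ct\eps^{d+r}$. So $t$ is bounded below.
\end{proof}

\subsection{The uniform measure on a cube}
Let $v(m)$ be the least distortion of a set with at most $m$ points for Lebesgue measure on the unit cube. The transfer argument needs the following estimate for {\it every} $m$.

\begin{lem}\label{cube}
For all $m\geq1$,
$$Qm^{-q}\leq v(m)\leq Qm^{-q}\big(1+cm^{-1/d}\big).$$
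The lower bound also holds for every parallelepiped of volume one.
\end{lem}

\begin{proof}
Cutting the cube into $k^d$ homothetic copies gives $v(k^dm)\leq k^{-r}v(m)$. Letting $k\to\infty$ and using \eqref{zador} proves the lower bound. The same argument applies to a parallelepiped.

For the upper bound we may assume that $m$ is large. Set $\mu=qQ$ and $\gamma=(1+q)Q$. For a large integer $L$, let $\beta$ minimize
$$G(\beta)=\int_{\mr^d/L\mz^d}\rho_\beta^r\,dx+\mu\,\#\beta$$
among the non-empty finite subsets of the torus. An optimal set of $L^d$ points for the cube of side $L$ shows that $G(\beta)\leq(\gamma+o(1))L^d$ as $L\to\infty$.

Adding a point to $\beta$ lowers the integral by at most $\mu$, and deleting one raises it by at least $\mu$. By (A) and (B), we have $\rho_\beta\leq\Lambda_0$ and the points of $\beta$ are $\lambda_0$-separated, where $\lambda_0,\Lambda_0>0$ do not depend on $L$.

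For a cube $C$ in the torus, put
$$G_C=\int_C\rho_\beta^r\,dx+\mu\,\#(\beta\cap C).$$
We only consider sides $R\geq1$ with $R=O(m^{1/d})$, and we take $L$ large in terms of $m$. The average of $G_C$ over all cubes of side $R$ is $(R/L)^dG(\beta)$. So one of them, $C^*$, satisfies $G_{C^*}\leq\gamma R^d+1$.

Let $C=C^*+u$ be any other cube of side $R$. Delete the points of $\beta$ at distance more than $\Lambda_0$ from the complement of $C$. Then add the translates by $u$ of the points of $\beta$ within distance $\Lambda_0$ of $C^*$. The distance function does not increase outside $C$, and at $x\in C$ it is now at most $\rho_\beta(x-u)$. By separation, the number of points increases by at most
$$\#(\beta\cap C^*)-\#(\beta\cap C)+cR^{d-1}.$$
The minimality of $\beta$ gives $G_C\leq G_{C^*}+cR^{d-1}$. Thus every cube of side $R$ satisfies
\begin{equation}\label{every}
G_C\leq\gamma R^d+cR^{d-1}.
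\end{equation}

Let $m(R)$ be the number of points of $\beta$ within distance $\Lambda_0$ of $[0,R)^d$. For large $R$ we have $m(R)\asymp R^d$ and $m(R+1)-m(R)\leq cR^{d-1}$. Choose the largest integer $R$ with $m(R)\leq m$, and let $C=[0,R)^d$. Then $R\asymp m^{1/d}$ and $\#(\beta\cap C)\geq m-cR^{d-1}$. Using these $m(R)$ points as a quantizer of $C$, we obtain from \eqref{every}
$$R^{d+r}v(m)\leq\int_C\rho_\beta^r\,dx\leq\gamma R^d-\mu m+cR^{d-1}.$$
With $s=m/R^d$, convexity gives $\gamma-\mu s=Q(1-q(s-1))\leq Qs^{-q}$. Therefore $v(m)\leq Qm^{-q}+cR^{-r-1}$, as required.
\end{proof}

\section{Moving points between two cubes}\label{transfer}

Fix $K$ as in Theorem \ref{main} and a cube $K_0\subset K$. Let $\lambda,\Lambda$ be given by Lemma \ref{delone} for a compact neighborhood of $K$. We consider cubes $C\subset K$ of side $\ell=R\eps$, with $R\geq R_0$ and $\ell\leq\ell_0$. We take $R_0$ large and $\ell_0$ small, so that $\eta$ is small. We also take $\ell_0$ less than a tenth of the side of $K_0$.

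By Lemma \ref{delone}, $N(C)\asymp R^d$, and only $O(R^{d-1})$ points of $\alpha_n$ lie within distance $\Lambda\eps$ of $\partial C$. Define
$$w(C)=\int_Ch^{1/(1+q)}dx,\qquad t(C)=\frac{N(C)}{w(C)},\qquad E(C)=\int_C\rho_{\alpha_n}^r\,h\,dx,$$
and
$$\Phi_C(m)=Q\,w(C)^{1+q}m^{-q}.$$
Then $t(C)\asymp n$, and
\begin{equation}\label{freeze}
h(x)\,\ell^{d+r}=(1+O(\eta^2))\,w(C)^{1+q}\qquad\text{for all }x\in C.
\end{equation}

\begin{lem}\label{replace}
Fix $A\geq1$, and let $R_0$ be large enough in terms of $A$. For every integer $m\geq N(C)/A$ there is a set $\alpha'$ with at most $n-N(C)+m$ points such that $\rho_{\alpha'}\leq\rho_{\alpha_n}$ outside $C$ and
$$\int_C\rho_{\alpha'}^r\,h\,dx\leq(1+c\eta^2)\,\Phi_C(m).$$
This replacement can be made in two disjoint cubes at once, without increasing the distance function outside their union.
\end{lem}

\begin{proof}
Delete the points of $\alpha_n$ at distance more than $\Lambda\eps$ from the complement of $C$. Their cells lie in $C$, so the distance function is unchanged outside $C$. There remain $j=O(R^{d-1})$ points in $C$. Add an optimal set of $m-j$ points for Lebesgue measure on $C$. Since $m-j=m(1-O(1/R))\geq cR^d$, the estimate follows from Lemma \ref{cube} and \eqref{freeze}.

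The estimate in $C$ uses only the added points. It is therefore unaffected by the same operation in a disjoint cube.
\end{proof}

Taking $m=N(C)$, the optimality of $\alpha_n$ gives $E(C)\leq(1+c\eta^2)\Phi_C(N(C))$. On the other hand, $a(x)$ takes at most $N(C)(1+c/R)$ values on $C$. The lower bound of Lemma \ref{cube} and \eqref{freeze} give the opposite estimate. Thus
\begin{equation}\label{local}
E(C)=(1+O(\eta^2))\,\Phi_C(N(C))=(1+O(\eta^2))\,Q\,w(C)\,t(C)^{-q}.
\end{equation}
It remains to show that $t(C)$ hardly depends on the cube.

\begin{prop}\label{compare}
Let $C,C'\subset K$ be cubes with sides in $[\ell/2,\ell]$. Then
$$t(C')=(1+O(\eta))\,t(C).$$
\end{prop}

\begin{proof}
After increasing $R_0$, the preceding estimates apply to both cubes, with error $O(\eta^2)$. Write $w,t$ and $w',t'$ for the quantities attached to $C$ and $C'$.

Assume first that the cubes are disjoint, and set
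$$p=\frac w{w+w'},\qquad \bar t=pt+(1-p)t',\qquad m=\lfloor\bar tw\rfloor,\qquad m'=\lfloor\bar tw'\rfloor.$$
Then $m+m'\leq N(C)+N(C')$, and $m\asymp m'\asymp R^d$. Apply Lemma \ref{replace} in both cubes, with $m$ and $m'$. The new set has at most $n$ points, so
$$E(C)+E(C')\leq(1+c\eta^2)\big(\Phi_C(m)+\Phi_{C'}(m')\big).$$
Rounding produces a relative error $O(R^{-d})$. Hence \eqref{local} gives, with $u=t/\bar t$ and $u'=t'/\bar t$,
$$p\,u^{-q}+(1-p)\,(u')^{-q}\leq1+c\eta^2.$$
The numbers $u,u'$ lie in a fixed compact subset of $(0,\infty)$, on which
$$s^{-q}\geq1-q(s-1)+c'(s-1)^2.$$
Since $pu+(1-p)u'=1$, the linear terms cancel and
$$p(u-1)^2+(1-p)(u'-1)^2\leq c\eta^2.$$
Both $p$ and $1-p$ are bounded below, which proves the claim.

If $C$ and $C'$ intersect, compare each of them with a cube of side $\ell$ in $K_0$ which is disjoint from both.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

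\subsection{The number of points}
Set
$$\nu_n=Z\,t(K_0)=\frac{N(K_0)}{\int_{K_0}g\,dx}.$$
By \eqref{zador}, $\nu_n/n\to1$. Given $C$, cut $K_0$ into equal cubes with side in $[\ell/2,\ell]$. The number $t(K_0)$ is a weighted average of the values of $t$ on these cubes. Proposition \ref{compare} therefore gives
\begin{equation}\label{density}
t(C)=(1+O(\eta))\,\frac{\nu_n}Z.
\end{equation}
Since $w(C)=Z\int_Cg\,dx$, this is Part (i).

\subsection{Mass and distortion of the cells}
By Lemma \ref{delone}, the union of the cells $W_a$ with $a\in C$ differs from $C$ only within distance $\Lambda\eps$ of $\partial C$. This region has volume $O(R^{d-1}\eps^d)$. On it, $h$ is bounded and $\rho_{\alpha_n}\leq\Lambda\eps$. Since $E(C)\asymp R^d\eps^{d+r}$ by \eqref{local}, we get
\begin{align*}
\sum_{a\in\alpha_n\cap C}P(W_a)&=(1+O(\eta^2))\,h(x_C)\,\ell^d,\\
\sum_{a\in\alpha_n\cap C}D_a&=(1+O(\eta^2))\,Q\,N(C)\,t(C)^{-1-q}.
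\end{align*}
Dividing by $N(C)$ and using \eqref{density} proves Part (ii).

\subsection{Isotropy}
Let the norm be Euclidean and $r=2$. Write $M=M(C)$, so that $\tr M=E(C)$. For $T\in SL_d(\mr)$,
$$\tr(TMT^T)=\int_C|Tx-Ta(x)|^2h\,dx.$$
The parallelepiped $TC$ has volume $\ell^d$, and $Ta(x)$ takes at most $N(C)(1+c/R)$ values. By the lower bound of Lemma \ref{cube}, \eqref{freeze} and \eqref{local},
$$\tr(TMT^T)\geq(1-c\eta^2)\tr M,$$
with $c$ independent of $T$. The infimum of the left side over $T$ is $d(\det M)^{1/d}$.

Let $s_1,\dots,s_d$ be the eigenvalues of $dM/\tr M$. They have sum $d$ and product at least $1-c\eta^2$. Hence
$$\sum_{i=1}^d(s_i-1-\log s_i)\leq c\eta^2.$$
On $(0,d]$ we have $s-1-\log s\geq c'(s-1)^2$. So $s_i=1+O(\eta)$, which is Part (iii).\qed

\subsection{Proof of Corollary \ref{coro}}
Let $C_n$ have side $\ell_n$. If $N(C_n)\to\infty$, separation implies $\ell_n/\eps\to\infty$. Put $\ell'_n=\min(\ell_n,\sqrt\eps)$, and cut $C_n$ into equal cubes with side in $[\ell_n'/2,\ell_n']$. For these cubes $\eta\to0$ uniformly. Part (ii) of Theorem \ref{main}, together with $\nu_n\sim n$ and \eqref{zador}, proves (i).

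For (ii), fix $\theta\in(0,1/2)$ and choose a cube $C\subset K_0$ with $n\int_Cg\,dx=k/\theta$. Its side tends to $0$ and $R\to\infty$, so $\eta\to0$. By \eqref{local} and \eqref{density},
$$N(C)\sim\frac k\theta,\qquad E(C)\sim\Phi_C(N(C))\sim\frac k\theta\,\frac{V_n}n.$$
Lemma \ref{replace} with $m=N(C)+k$ gives
$$V_n-V_{n+k}\geq\frac{kV_n}n\left(\frac{1-(1+\theta)^{-q}}\theta-o(1)\right).$$
Now start from $\alpha_{n+k}$ and take $m=N(C)-k$. Since $V_{n+k}/(n+k)\sim V_n/n$, the same computation gives
$$V_n-V_{n+k}\leq\frac{kV_n}n\left(\frac{(1-\theta)^{-q}-1}\theta+o(1)\right).$$
Both quotients tend to $q$ as $\theta\to0$.\qed

\section{Proof of Theorem \ref{fail}}\label{prooffail}

In this section $d=r=2$ and the norm is Euclidean. Then $h=Z^2g^2$, and $Q=\kappa_6$ by the theorem of L. Fejes T\'oth (see \cite[Section 8]{GL}).

\subsection{The moment of a polygon}
The following lemma is classical. We include a proof because we need the equality case.

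\begin{lem}\label{polygon}
Let $W$ be a convex $k$-gon of area $S$ containing $0$ in its interior. Then $\int_W|x|^2dx\geq\kappa_kS^2$, with equality only if $W$ is regular and centered at $0$. The sequence $\kappa_k$ is strictly decreasing.
\end{lem}

\begin{proof}
Set $f(\theta)=3\sin\theta/(2+\cos\theta)$. This function is strictly concave on $[0,\pi]$, because
$$f''(\theta)=\frac{6\sin\theta\,(\cos\theta-1)}{(2+\cos\theta)^3}.$$
Cut $W$ into $k$ triangles with apex $0$. Suppose that the $i$-th one has area $S_i$, apex angle $\theta_i$ and other vertices $p,p'$. Its moment is
$$\frac{S_i}6\big(|p|^2+p\cdot p'+|p'|^2\big)\geq\frac{S_i}6\,|p|\,|p'|\,(2+\cos\theta_i)=\frac{S_i^2}{f(\theta_i)}.$$
The inequalities of Cauchy--Schwarz and Jensen give
$$\int_W|x|^2dx\geq\frac{S^2}{\sum_if(\theta_i)}\geq\frac{S^2}{kf(2\pi/k)}=\kappa_kS^2.$$
Equality forces all the triangles to be isosceles at $0$, with equal apex angles. Finally, $kf(2\pi/k)$ is strictly increasing, since $f$ is strictly concave and $f(0)=0$.
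\end{proof}

Fix a small square $C$ centered at $x_0$, with closure in $U$. For $a\in\alpha_n\cap C$, consider the convex polygon
$$\widetilde W_a=\sqrt{n\,g(a)}\,\big(\overline{W_a}-a\big).$$
By Lemma \ref{delone}, it lies between two fixed discs centered at $0$. Uniformly in $a$, its area is $y_a+o(1)$ and its second moment is $\kappa_6z_a+o(1)$. If it has at most $k$ sides, Lemma \ref{polygon} gives
\begin{equation}\label{yz}
\kappa_6\,z_a\geq\kappa_k\,y_a^2-o(1).
\end{equation}
Since $y_a$ is bounded below, it suffices to find a cell with at most five sides. We assume, for a contradiction, that along a subsequence of values of $n$ every cell $W_a$ with $a\in C$ has at least six sides. All limits below are taken along this subsequence.

\subsection{The Delaunay triangulation}
Take the Delaunay tessellation of $\alpha_n$ and cut its non-triangular faces by diagonals. The circumscribed disc of each triangle has no point of $\alpha_n$ in its interior.

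Apply Lemma \ref{delone} to a compact neighborhood of $\overline C$. For large $n$, the covering bound shows that the triangles cover $\overline C$, and that those meeting $\overline C$ have circumradius at most $\Lambda\eps$. Their sides have length at least $\lambda\eps$. So their angles are bounded below, and the vertices in $C$ have bounded degree.

The degree of $a\in\alpha_n\cap C$ is at least the number of sides of $W_a$, hence at least $6$. By planarity, fewer than $3N(C)$ edges have both ends in $C$. Only $O(\sqrt n)$ edges have exactly one end in $C$. Therefore
$$\sum_{a\in\alpha_n\cap C}(\deg a-6)\leq c\sqrt n.$$
So all but $O(\sqrt n)$ of these points have degree $6$ and a hexagonal cell. For them, $z_a-y_a^2\geq-o(1)$ by \eqref{yz}.

By Corollary \ref{coro}(i), the average over $\alpha_n\cap C$ of the bounded quantity
$$(z_a-y_a^2)+(y_a-1)^2=z_a-2y_a+1$$
tends to $0$. Since $N(C)\asymp n$, there are numbers $\delta_n\to0$ such that all but $o(n)$ points $a\in\alpha_n\cap C$ satisfy
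$$\deg a=6,\qquad|y_a-1|\leq\delta_n,\qquad|z_a-1|\leq\delta_n.$$
We call these points {\it good}.

Any Hausdorff limit of polygons $\widetilde W_a$ with $a$ good has at most six sides, area $1$ and moment $\kappa_6$. By Lemma \ref{polygon}, it is a regular hexagon centered at $0$. The six neighbors of a good point $a$ are its reflections in the sides of its cell. Consequently, uniformly over the good points, all sides of the six triangles at $a$ have length
\begin{equation}\label{side}
(1+o(1))\left(\frac2{\sqrt3\,n\,g(a)}\right)^{1/2}.
\end{equation}

\subsection{The curvature obstruction}
Identify each triangle affinely with an equilateral triangle of side $(2/(\sqrt3\,n))^{1/2}$. This defines a polyhedral metric $\sigma_n$. Its cone angle at $a\in\alpha_n\cap C$ is $\frac\pi3\deg a\geq2\pi$.

Let $B$ be a closed disc centered at $x_0$ in the interior of $C$. The tensors $\sigma_n$ are uniformly bounded on $B$, by the bounds on the sides and angles of the triangles. The triangles which meet $B$ and have no good vertex have total area $o(1)$. By \eqref{side}, $\sigma_n$ converges in measure on $B$ to $\sigma=g(x)|dx|^2$.

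Let $A_n(s)$ and $L_n(s)$ be the area and perimeter, for $\sigma_n$, of the Euclidean disc $B(x_0,s)\subset B$. Let $A(s)$ and $L(s)$ be the same quantities for $\sigma$. By bounded convergence, $A_n\to A$ uniformly. In polar coordinates, the same theorem gives $L_n\to L$ in $L^1(ds)$.

We now use Alexandrov's isoperimetric inequality \cite[\S2]{BZ}: in a polyhedral surface whose cone angles are all at least $2\pi$, a topological disc of area $A$ and perimeter $L$ satisfies $L^2\geq4\pi A$. Applying it to $\sigma_n$ and passing to the limit, we get
\begin{equation}\label{iso}
L(s)^2\geq4\pi A(s)\qquad\text{for almost every small } s.
\end{equation}

Write $g=e^{2u}$. With $u$ and its derivatives evaluated at $x_0$, Taylor's formula gives
\begin{align*}
L(s)&=2\pi s\,e^{u}\Big(1+\frac{s^2}4\big(\Delta u+|\nabla u|^2\big)+o(s^2)\Big),\\
A(s)&=\pi s^2e^{2u}\Big(1+\frac{s^2}4\big(\Delta u+2|\nabla u|^2\big)+o(s^2)\Big).
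\end{align*}
Since $\Delta u=\frac14\Delta\log h$, it follows that
$$\frac{L(s)^2}{4\pi A(s)}=1+\frac{s^2}{16}\,\Delta\log h(x_0)+o(s^2).$$
This is less than $1$ for small $s>0$, which contradicts \eqref{iso}.\qed

\section{Final remarks}\label{final}

\subsection{A rate for the empirical measure}
Suppose that $h$ is positive and Lipschitz on a closed cube $K$ and vanishes outside it. Estimate (A) remains valid for $x\in K$ and small $t$, because a fixed fraction of $B(x,t/4)$ lies in $K$. The proof of Lemma \ref{delone} then gives $\rho_{\alpha_n}\leq\Lambda\eps$ on $K$, and separation for all the points of $\alpha_n$. Each point lies within distance $\Lambda\eps$ of $K$, since deleting it has a positive cost.

Sections \ref{transfer} and \ref{proofmain} now apply with the cells replaced by their intersections with $K$, and with $\overline{K_0}=K$. In this case $\nu_n=n(1+O(\eps))$. Cut $K_0$ into cubes of side comparable to $\sqrt\eps$, for which $\eta=O(\eps^{1/4})$. The cubes meeting the boundary of a convex set have total volume $O(\sqrt\eps)$. Summing Part (i) of Theorem \ref{main} over the cubes gives
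$$\sup_{F\text{ convex}}\left|\frac{\#(\alpha_n\cap F)}n-\int_Fg\,dx\right|=O\big(n^{-1/(4d)}\big).$$

\subsection{What remains open}
Theorem \ref{fail} shows that the two limits in (G) cannot both hold, but it does not decide which one fails. We do not know whether the exponent $1/2$ in the definition of $\eta$ is optimal. Finally, Gersho also conjectured that most cells are asymptotically similar to a single polytope. Our results do not decide this question about the shape of the cells in dimension $d\geq3$.

\end{document}
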